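\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sW}{\mathcal W}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
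\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Integrality without geometric Langlands]{Integrality of the Betti
moduli space without the geometric Langlands program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong and Esnault proved that if a smooth quasi-projective complex variety
carries an irreducible local system with finite determinant and
quasi-unipotent monodromies at infinity, then for every prime $\ell$ it
carries an irreducible $\ell$-adic one with the same rank, determinant and
eigenvalues at infinity. Their proof has two deep inputs: the arithmetic
Langlands correspondence, through companions, and the geometric one, through
Gaitsgory's proof of de Jong's conjecture. We give a proof which needs only
the first. The case of de Jong's conjecture that is required is deduced from
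L.~Lafforgue's theorem by a finite Fourier transform on the projective line
and a congruence between Hecke operators.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth connected quasi-projective complex variety, and
$X\subset\bar X$ is a smooth projective compactification whose boundary
$\bigcup_i D_i$ has strict normal crossings. We are given an integer
$r\ge1$, a rank one local system $\sL$ of finite order and, for each $i$, the
conjugacy class $T_i\subset\GL_r(\C)$ of a quasi-unipotent matrix. Let
$E\subset\C$ be a cyclotomic field containing the values of $\sL$ and the
eigenvalues of the $T_i$. For each prime $\ell$ we fix an arbitrary embedding
$E\subset\bar\Q_\ell$. Our purpose is to simplify the proof of the following
result.

\begin{thm}[de Jong--Esnault {\cite[Theorem~1.1]{dJE24}}]\label{thm:top}
Suppose that $X$ carries an irreducible complex local system $\mathbb L_\C$
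of rank $r$, whose determinant is $\sL$ and whose monodromy around $D_i$ lies
in $T_i$. Then, for every prime $\ell$, it carries an $\ell$-adic local
system $\mathbb L_\ell$ such that
\begin{itemize}
\item[1)] $\mathbb L_\ell$ is of rank $r$ and irreducible over $\bar\Q_\ell$;
\item[2)] $\det\mathbb L_\ell=\sL$;
\item[3)] the monodromy of $\mathbb L_\ell$ around $D_i$ has the same
semi-simplification as $T_i$.
\end{itemize}
\end{thm}

We also obtain the arithmetic form of the theorem. Put $\Gamma=\pi_1(X(\C))$
and let $\gamma_i\in\Gamma$ be a loop around $D_i$. Spread out
$(\bar X,D_i)$ to a relative strict normal crossings pair over an affine
scheme $S$, smooth over $\Z$, with $\sO(S)\subset\C$. For a closed point
$s\in S$ of characteristic $p$ there is a specialization homomorphism
\[
sp:\Gamma\to\pi_1^t(X_{\bar s}).
\]
It has dense image, is an isomorphism on prime-to-$p$ completions, and takes
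$\gamma_i$ to a generator of a tame inertia group along $D_{i,\bar s}$
(\cite[XIII, 2.10, 2.12]{SGA1}, \cite[XIV, 1.1.10]{SGA7}). A local system on
$X_{\bar s}$ is \emph{arithmetic} if it descends to a finite extension of the
residue field of $s$.

\begin{thm}[{\cite[Theorem~1.4]{dJE24}}]\label{thm:arithm}
Under the assumption of Theorem~\ref{thm:top}, there is a non-empty open
$S^\circ\subset S$ with the following property. For every closed point
$s\in S^\circ$ and every prime $\ell$ invertible on $s$, some tame arithmetic
$\ell$-adic local system on $X_{\bar s}$ has a pull-back under $sp$
satisfying 1), 2), 3). If there are infinitely many isomorphism classes of
$\mathbb L_\C$, then there are infinitely many isomorphism classes of such
systems on $X_{\bar s}$.
\end{thm}

Theorem~\ref{thm:top} follows by taking $s$ of characteristic different from
$\ell$.

\medskip

The proof in \cite{dJE24}, also presented in \cite{Esn23}, first constructs
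an arithmetic local system for one auxiliary prime, following Drinfeld
\cite{Dri01}. It then changes the prime by means of companions, following
Esnault and Groechenig \cite{EG18}. The first step rests on de Jong's
conjecture \cite{dJ01}. Gaitsgory's proof of that conjecture \cite{Gai07}
constructs Hecke eigensheaves with coefficients in $\F((t))$. It carries over
to these coefficients the geometric Langlands correspondence of \cite{FGV02},
the vanishing theorem of \cite{Gai04} and the geometric Satake equivalence of
\cite{MV07}.

We keep the two steps and dispense with all four of these works. The
auxiliary prime may be taken as large as we wish, and for this reason the
following special case of de Jong's conjecture is enough.

\begin{thm}\label{thm:key}
Let $U\subset\PP^1_{\F_q}$ be an open subscheme whose complement has $e\ge1$
geometric points. Let $\F$ be a finite field of characteristic $\ell\nmid q$,
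and let $\rho$ be a tame lisse sheaf of free $\F[[t]]$-modules of rank
$n\ge1$ on $U$. If $\ell>n^2(n+1)e$, then some open subgroup of
$\pi_1(U_{\bar\F_q})$ has non-zero coinvariants in $\rho[1/t]$.
\end{thm}

What is new here is a direct proof of Theorem~\ref{thm:key} from Lafforgue's
theorem \cite{Laf02}, on which the companions depend in any case. Its other
ingredients are classical and already underlie \cite{Laf02}: local zeta
integrals, cusp forms and Eisenstein series, Grothendieck's trace formula and
the Euler characteristic formula on a curve.

The idea is as follows. The Frobenius eigenvalues of $\rho$ define a Hecke
operator $\Av_d$ of degree $d$, acting on functions of rank $n$ bundles on
$\PP^1$ with level $N$. Fourier inversion shows that, for suitable $d$, it is
non-zero for some $N$ of degree at most $n+d/(n+1)$. If $\rho$ were a
counterexample, the $L$-functions of its twists would be polynomials of degree
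at most $n\deg N+O(1)$, and by Lafforgue's theorem this forces $\Av_d=0$
beyond that degree. As $n/(n+1)<1$, the two statements contradict each other.
No automorphic form or sheaf is attached to $\rho$.

\medskip

Several ideas in this argument are borrowed. The iterated Fourier transform
is the expansion of Piatetski-Shapiro and Shalika \cite{Sha74}, in the form
given to it by Drinfeld \cite{Dri83} and Laumon \cite{Lau87}. The operator
$\Av_d$ is the analogue for functions of the averaging functor of
\cite{FGV02}, where a vanishing theorem with $\bar\Q_\ell$-coefficients is
deduced from \cite{Laf02}. Testing a Galois representation against
automorphic twists is the principle of the converse theorems \cite{CPS94},
although we use no functional equation for $\rho$. Placing Galois traces in a
Hecke algebra by Chebotarev's theorem is familiar from the theory of
pseudo-representations \cite{Tay91}. The closest earlier result is that of
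B\"ockle and Khare \cite{BK06}, who deduce cases of de Jong's conjecture from
\cite{Laf02} by the Taylor--Wiles method. They need hypotheses on the residual
image, which the assumption of Theorem~\ref{thm:top} does not provide.

\medskip

Section~\ref{sec:top} deduces Theorem~\ref{thm:arithm} from
Theorem~\ref{thm:key}. It works with matrices, so that moduli stacks and the
comparison with Mazur's deformation ring are not needed.
Section~\ref{sec:key} proves Theorem~\ref{thm:key}, and
Section~\ref{sec:rmk} contains some comments.

\section{Proof of Theorems~\ref{thm:top} and~\ref{thm:arithm}}\label{sec:top}

\subsection{The scheme of representations}\label{sec:choice}
We may assume $\dim X\ge1$. By the Lefschetz theorem
\cite[Part~II, 5.1]{GM88}, there is a smooth connected curve $C\subset X$ with
$\pi_1(C(\C))\to\Gamma$ surjective. After removing points from $C$, there is
a finite \'etale map $C\to U$, of degree $\delta$ say, where $U$ is the
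complement of $e\ge1$ points in $\PP^1$. Put $n=r\delta$. These data can be
defined over the algebraic closure of the function field of $S$. So, after
shrinking $S$ and passing to a finite \'etale Galois cover, which is harmless,
we may assume that they spread out over $S$, together with smooth
compactifications of $C$ and $U$ with \'etale boundary.

Let $\chi$ be the character of $\sL$ and $\mu$ the number of roots of unity in
$E$. Let $M^\square$ be the $\sO_E$-scheme of absolutely irreducible
homomorphisms $\rho:\Gamma\to\GL_r$ such that $\det\rho=\chi$ and
$\rho(\gamma_i)$ has the characteristic polynomial of $T_i$. It is locally
closed in a power of $\GL_r$, and by assumption it has a complex point. By
generic smoothness, a non-empty open $M^\circ\subset M^\square_{red}$ is smooth
over $\Z$. Hence there is a point $z\in M^\circ(\F)$ with values in a finite
field $\F\subset\bar\F_{\ell_0}$, where
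\[
\ell_0>n^2(n+1)e,\qquad \ell_0\nmid\mu .
\]
Write $\rho_z:\Gamma\to\GL_r(\F)$ for the corresponding representation. The
point $z$ determines an embedding $E\subset W(\F)[1/\ell_0]\subset
\bar\Q_{\ell_0}$, which we use for the auxiliary prime.

Let $S^\circ\subset S$ be the locus where
$\delta!\,\mu\,\ell_0\,|\GL_r(\F)|$ is invertible. Fix a closed point
$s\in S^\circ$, with residue field $\F_q$ of characteristic $p$. We freely
replace $\F_q$ by a finite extension. Let $\Pi$ be the maximal prime-to-$p$
quotient of $\pi_1(X_{\bar s})$. It is also the prime-to-$p$ completion of
$\Gamma$, so $\rho_z$, $\chi$, and all lifts of $\rho_z$ to complete
noetherian local rings with finite residue field, are representations of
$\Pi$.

\begin{lem}\label{lem:finite}
Let $\F'/\F$ be finite, and let $\rho:\pi_1(X_s)\to\GL_r(\F'[[t]])$ be a
continuous representation whose restriction to $\pi_1(X_{\bar s})$ lifts
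$\rho_z$. Then $\rho(\pi_1(X_{\bar s}))$ is finite.
\end{lem}

\begin{proof}
The group $\rho(\pi_1(X_{\bar s}))$ has order prime to $p$ and acts
irreducibly on $\rho[1/t]$. By functoriality of specialization it is also the
image of $\pi_1(C_{\bar s})$. The direct image $\rho'$ of $\rho|_{C_s}$ on
$U_s$ has rank $n$, and its geometric monodromy has order prime to $p$ because
$p>\delta$. So $\rho'$ is tame, and Theorem~\ref{thm:key} gives an open
subgroup $H\subset\pi_1(U_{\bar s})$ with $\rho'[1/t]_H\ne0$. Shrinking $H$,
we may assume that it is normal and contained in $\pi_1(C_{\bar s})$. Then
$\rho'|_H$ is a sum of conjugates of $\rho|_H$, so $\rho[1/t]_H\neq0$. This is
a quotient of an irreducible representation of $\pi_1(C_{\bar s})$, hence
$\rho(H)=1$.
\end{proof}

\subsection{An arithmetic lift}
The next proof is the dimension count of \cite[3.14]{dJ01} and
\cite[Lemma~2.8]{Dri01}, written with matrices.

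\begin{prop}\label{prop:lift}
After a finite extension of $\F_q$, there is a continuous representation
$\rho:\pi_1(X_s)\to\GL_r(\bar\Z_{\ell_0})$ with determinant of finite order,
whose geometric part factors through $\Pi$ and defines a point of $M^\square$
lifting $z$.
\end{prop}

\begin{proof}
The completed local ring of $M^\circ\otimes_\Z W(\F)$ at $z$ has the form
$A=W(\F)[[x_1,\dots,x_b]]$, and it carries a universal representation
$\rho_A:\Pi\to\GL_r(A)$. Choose $\phi\in\pi_1(X_s)$ above the arithmetic
Frobenius, and let $\Phi$ be conjugation by $\phi$ on $\Pi$. Frobenius acts on
tame inertia by the cyclotomic character, so $\Phi(\gamma_i)$ is conjugate to
$\gamma_i^q$. Replacing $\phi$ by a power, we may assume that
$\rho_z\circ\Phi=\rho_z$, $\chi\circ\Phi=\chi$ and $q\equiv1\bmod\mu$. Then
$\rho_A\circ\Phi$ is again an $A$-point of $M^\square$ lifting $z$. As $A$ is
reduced, this point is classified by a local homomorphism $\varphi:A\to A$.

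Let $A'=A[[y_1,\dots,y_{r^2-1}]]$ be the ring of the completion of $\SL_{r,A}$
at the identity, with universal matrix $g$. In the same way, $g\rho_Ag^{-1}$
is classified by a local homomorphism $\kappa:A\to A'$.

Let $A_0$ be the quotient of $A/\ell_0$ by the elements
$\tr\rho_A(\gamma)-\tr\rho_z(\gamma)$, $\gamma\in\Gamma$. An irreducible
representation is determined by its character, so these equations cut out,
set-theoretically, the conjugates of $\rho_z$. Thus $\dim A_0\le r^2-1$, and we
can choose $h_1,\dots,h_{r^2-1}\in\fm_A$ such that $A_0/(h_j)$ is Artinian.
Since $\dim A'=b+r^2$, the ring
\[
A'/\big(\varphi(x_1)-\kappa(x_1),\dots,\varphi(x_b)-\kappa(x_b),\
h_1,\dots,h_{r^2-1}\big)
\]
has dimension at least $1$. Normalizing a one-dimensional integral quotient of
it, we get a complete discrete valuation ring $\fo$ with finite residue field
and a local homomorphism $A'\to\fo$ with infinite image. Over $\fo$ we have a
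representation $\rho$ of $\Pi$ and a matrix $g\in\SL_r(\fo)$ with
$\rho\circ\Phi=g\rho g^{-1}$. Setting $\rho(\phi)=g$ extends $\rho$
continuously to $\pi_1(X_s)$, with determinant of finite order.

Suppose that $\fo=\F'[[t]]$. By Lemma~\ref{lem:finite} the traces of
$\rho(\Gamma)$ are algebraic over $\F$, hence constant. So $A\to\fo$ factors
through $A_0/(h_j)$, and therefore through $\F$. Thus $\rho|_\Pi=\rho_z$, and
$g$ commutes with $\rho_z$. So $g$ is a scalar root of unity congruent to $1$,
that is, $g=1$. Then the image of $A'$ is $\F$, a contradiction. Hence $\fo$
has characteristic $0$, and it embeds into $\bar\Z_{\ell_0}$ over $W(\F)$.
\end{proof}

\subsection{Change of the prime}\label{sec:comp}
Here we follow \cite{EG18} and \cite{dJE24}. Let $\ell\ne p$, and let
$\sigma:\bar\Q_{\ell_0}\to\bar\Q_\ell$ be a field isomorphism over $E$. We use
three published results.
\begin{itemize}
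\item[a)] An irreducible $\bar\Q_{\ell_0}$-local system $\rho$ with finite
determinant, on a smooth variety over $\F_q$, has an irreducible companion
$\rho^\sigma$. This is a $\bar\Q_\ell$-local system whose Frobenius
characteristic polynomials are the images under $\sigma$ of those of $\rho$
(\cite[Th\'eor\`eme~VII.6]{Laf02}, \cite{Del12},
\cite[Theorem~1.1, \S1.2]{Dri12}).
\item[b)] If the Frobenius characteristic polynomials of two such systems on a
curve correspond under $\sigma$, then so do the characteristic polynomials of
all elements of the inertia groups at infinity
\cite[Th\'eor\`eme~9.8]{Del73}.
\item[c)] A covering of $X_s$ which is tame on every curve is tame along the
$D_{i,s}$ \cite[Theorem~1.1]{KS10}.
\end{itemize}

Apply a) to the representation $\rho$ of Proposition~\ref{prop:lift}, which is
geometrically irreducible. Over every finite extension of $\F_q$, the system
$\rho^\sigma$ is semi-simple and is the companion of $\rho$, so it is
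irreducible by a) and Chebotarev's theorem. Therefore it is geometrically
irreducible. Chebotarev's theorem also gives
$\det\rho^\sigma=\sigma(\det\rho)$.

On any curve mapping to $X_s$, wild inertia acts unipotently on $\rho^\sigma$
by b). It acts through a finite group, hence trivially. So $\rho^\sigma$ is
tame by c). Now apply b) to a curve meeting $D_{i,s}$ transversally at a point
which lies on no other component. Its inertia group surjects onto a tame
inertia group of $D_{i,s}$. So $\rho^\sigma(sp(\gamma_i))$ has the
characteristic polynomial of $T_i$. As $sp$ has dense image,
$\rho^\sigma\circ sp$ satisfies 1), 2), 3). This proves the first assertion of
Theorem~\ref{thm:arithm}, and with it Theorem~\ref{thm:top}.

\subsection{Infinitely many local systems}
We argue as in \cite[Section~5]{dJE24}. Conjugacy classes in $M^\square$ have
dimension $r^2-1$. If there are infinitely many over $\C$, we can therefore
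choose $z$ with $b\ge r^2$. The component $Z$ of $M^\circ\otimes\F$ through $z$
is smooth and has a rational point, so it is geometrically irreducible. Let
$\F'/\F$ have degree a power of $p$. Then $|\F'|\equiv|\F|\bmod p$, so
$p\nmid|\GL_r(\F')|$, and Proposition~\ref{prop:lift} applies, with the same
$s$, to every point of $Z(\F')$. By the Lang--Weil estimate
$|Z(\F')|\sim|\F'|^b$, whereas an isomorphism class contains at most
$|\PGL_r(\F')|\le|\F'|^{r^2-1}$ of these points. We obtain infinitely many
$\rho$ which are pairwise non-isomorphic on $X_{\bar s}$.

If two of their companions were isomorphic on $X_{\bar s}$, they would differ,
over a common finite field, by a character of finite order of its Galois group.
They would then be isomorphic over a larger finite field, and by Chebotarev's
theorem so would the two representations $\rho$. This completes the proof of
Theorem~\ref{thm:arithm}.

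\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

The notation is now that of Theorem~\ref{thm:key}. We write
$\PP=\PP^1_{\F_q}$, and a bar denotes base change to $\bar\F_q$. For a closed
point $x$, we denote by $F_x$ the geometric Frobenius and by $I_x$ the inertia
group. Let $K$ be an algebraic closure of $\F((t))$.

\subsection{The averaging operator}
For an effective divisor $N$ on $\PP$, let $Y_N$ be the set of isomorphism
classes of pairs $(Q,u)$, where $Q$ is a vector bundle of rank $n$ and
$u:Q\to\sO_N$ is any homomorphism. A $K$-valued function $\lambda$ on
isomorphism classes of torsion sheaves of degree $d$ acts on $K^{Y_N}$ by
\[
(\lambda*f)(Q,u)=\sum_{Q'\subset Q}\lambda(Q/Q')\,f(Q',u|_{Q'}).
\]
The sum runs over the finitely many $Q'$ such that $Q/Q'$ is torsion of degree
$d$. For a closed point $x$ and a function $f$ with values in any ring, put
\[
(H_x(T)f)(Q,u)=\sum_{Q'\subset Q}T^{\,\mathrm{length}(Q/Q')}f(Q',u|_{Q'}),
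\]
where now $Q/Q'$ is supported at $x$. For $x\in U$, let
$\alpha_{x,1},\dots,\alpha_{x,n}\in K^\times$ be the eigenvalues of $F_x$ on
$\rho$. Taking the factors in some fixed order, define
\begin{equation}\label{eq:Av}
\sum_{d\ge0}\Av_d\,T^d=\prod_{x\in U}\prod_{i=1}^n
H_x(\alpha_{x,i}T^{\deg x}).
\end{equation}
Expanding the product gives $\Av_df=\lambda_d*f$, where $\lambda_d$ is a
weighted count of filtrations and does not depend on $N$. If $x\in U(\F_q)$,
the subsheaves of $\sO_{dx}$ form a chain. So $\lambda_d(\sO_{dx})$ is the
complete symmetric polynomial $h_d(\alpha_{x,1},\dots,\alpha_{x,n})$.

\begin{prop}\label{prop:nonvan}
Suppose that $\lambda(\sO_D)\neq0$ for some effective divisor $D$ of degree
$d$. Then $\lambda$ acts non-trivially on $K^{Y_N}$ for some $N$ with
$\deg N\le n+d/(n+1)$.
\end{prop}

\begin{prop}\label{prop:van}
Suppose that no open subgroup of $\pi_1(\bar U)$ has non-zero coinvariants in
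$\rho[1/t]$. If $d\ge 1$ and $n\big(n(e-2)+\deg N\big)<d<\ell$, then
$\Av_d=0$ on $K^{Y_N}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:key}, given the two propositions]
Suppose that the conclusion fails. Enlarging $\F_q$, we may choose
$x\in U(\F_q)$. The sequence $h_d(\alpha_{x,1},\dots,\alpha_{x,n})$ satisfies a
linear recurrence of order $n$ which can be run backwards, and $h_0=1$. So no
$n$ consecutive terms vanish, and there is a $d$ with
\[
\lambda_d(\sO_{dx})\ne0,\qquad
n^2(n+1)(e-1)<d\le n^2(n+1)(e-1)+n<\ell .
\]
By Proposition~\ref{prop:nonvan}, $\Av_d\neq0$ on $K^{Y_N}$ for some $N$ with
\[
n\big(n(e-2)+\deg N\big)\le n^2(e-1)+\frac{nd}{n+1}<d .
\]
This contradicts Proposition~\ref{prop:van}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nonvan}}
Fix a non-trivial character $\psi:\F_q\to K^\times$ and put $L_m=\sO(-2m)$. A
\emph{pair of rank $m$} is a coherent sheaf $M$ of generic rank $m$ together
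with a map $v:L_m\to M$. The function $\lambda$ acts on functions of pairs by
the same formula as before, the sum being over the subsheaves through which
$v$ factors.

Serre duality is a perfect pairing $\langle\ ,\ \rangle$ between
$\Ext^1(Q,L_{m+1})$ and $\Hom(L_m,Q)$. Given a function $f$ on pairs of rank
$m$, define $\hat f$ on pairs $(M,w)$ of rank $m+1$ as follows. If $w$ is not
injective, $\hat f(M,w)=0$. Otherwise let $Q=M/w(L_{m+1})$, let
$\xi\in\Ext^1(Q,L_{m+1})$ be the class of $M$, and put
\begin{equation}\label{eq:four}
\hat f(M,w)=\sum_{v:L_m\to Q}\psi\langle\xi,v\rangle\,f(Q,v).
\end{equation}
Subsheaves of $M$ containing $w(L_{m+1})$ correspond to subsheaves of $Q$, and
their extension classes are the restrictions of $\xi$. Hence
$\lambda*\hat f=\widehat{\lambda*f}$.

On pairs of rank $1$, let $f_1(M,v)$ be $1$ if $v$ is an isomorphism and $0$
otherwise. Put $f_{m+1}=\hat f_m$ and $g_m=\lambda*f_m$, so that
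$g_{m+1}=\hat g_m$.

\medskip
\emph{Claim. If $M=M_1\oplus L$, where $L$ is a line bundle with
$\Ext^1(L,M_1)=0$, and if $w$ factors through $M_1$, then $g_m(M,w)=0$.}

\smallskip
We may assume that $w$ is injective, which excludes rank $1$. In rank $m+1$ we
have $Q=Q_1\oplus L$, $\xi=(\xi_1,0)$ and $\Ext^1(L,Q_1)=0$. Write
$v=(v_1,v_2)$ in \eqref{eq:four}, applied to $g_m$. The terms with $v_2=0$
vanish by induction. Fix $v_2\ne0$. Since $\Ext^1(L,M_1)=0$, the map
\[
\Hom(L,Q_1)\to\Ext^1(L,L_{m+1}),\qquad\beta\mapsto\beta^*\xi_1
\]
is onto. So $\psi\langle\xi_1,\beta v_2\rangle\neq1$ for some $\beta$.
Replacing $v_1$ by $v_1+\beta v_2$ does not change the isomorphism class of
$(Q,v)$, and it multiplies $\psi\langle\xi,v\rangle$ by this constant. The sum
over $v_1$ is therefore zero, which proves the claim.

\medskip
We have $g_1(L_1(D),1)=\lambda(\sO_D)\ne0$, and the finite Fourier transform is
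injective. By induction there is a pair $(M,w)$ of rank $n+1$ such that
$g_{n+1}(M,w)\ne0$, the quotient $Q=M/w(L_{n+1})$ is a vector bundle, and
\[
\deg M=d-(n+1)(n+2).
\]
Split $M$ into line bundles and let $L$ be a summand of least degree. By the
claim, the component $L_{n+1}\to L$ of $w$ is non-zero. Its cokernel is
isomorphic to $\sO_N$, where
\[
\deg N=\deg L+2(n+1)\le\frac{\deg M}{n+1}+2(n+1)=n+\frac d{n+1}.
\]
Let $\eta\in\Ext^1(\sO_N,L_{n+1})$ be the class of $L$. The projection
$M\to L$ induces a map $u:Q\to\sO_N$ with $\xi=u^*\eta$. Define
$f\in K^{Y_N}$ by letting $f(Q',u')$ be the value of $f_{n+1}$ on the extension
with class $u'^*\eta$. Then $(\lambda*f)(Q,u)=g_{n+1}(M,w)\neq0$. \qed

\subsection{The Hecke algebra}\label{sec:hecke}
This subsection does not involve $\rho$. Fix $N=\sum\nu_x\,x$ and an
isomorphism $\bar\Q_\ell\cong\C$. Let $\A$ be the ad\`ele ring of
$k=\F_q(\PP)$ and $\OO=\prod\sO_x$ its ring of integers, and put
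$q_x=q^{\deg x}$.

Consider cuspidal automorphic representations $\pi_1,\dots,\pi_m$ of groups
$\GL_{n_i}(\A)$, with $\sum n_i=n$ and central characters of finite order. For
$z\in(\C^\times)^m$, let $\pi(z)$ be the representation of $\GL_n(\A)$ obtained
by normalized parabolic induction from the twists
\[
\pi_i\otimes(q^{(1-n)/2}z_i)^{\deg\circ\det}.
\]
Here a uniformizer at $x$ has degree $\deg x$. We use the following facts.

\begin{itemize}
\item[(L)] To $\pi_i$ corresponds an $\ell$-adic Galois representation
$\sigma_i$ of rank $n_i$, unramified wherever $\pi_i$ is, with the same local
$L$- and $\varepsilon$-factors at every place
\cite[Th\'eor\`eme~VI.9, Corollaire~VII.5]{Laf02}.
\item[(H)] Up to twists by characters of the degree, only finitely many
cuspidal representations of $\GL_{n_i}(\A)$ have vectors fixed by a given
compact open subgroup \cite[\S1.2]{Har74}.
\item[(E)] For $z$ in the domain of convergence, Eisenstein series map $\pi(z)$
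equivariantly to functions on $\GL_n(k)\backslash\GL_n(\A)$; for $m=1$ these
are the cusp forms. A smooth compactly supported function which is orthogonal
to all of them, for all choices of the $\pi_i$, is zero. This is the density
of pseudo-Eisenstein series \cite[II.1.5, II.1.10--12]{MW95}.
\item[(GJ)] Let $c$ be a matrix coefficient of the local component $\pi_x$ of
$\pi(z)$, let $\Phi$ be a Schwartz function on $\Mat_n(k_x)$, and put
$Z(\Phi,c,s)=\int\Phi(h)c(h)|\det h|^{s+(n-1)/2}dh$. Then
$Z(\Phi,c,s)/L(s,\pi_x)$ is a Laurent polynomial in $q_x^{-s}$, and
\[
\frac{Z(\hat\Phi,\check c,1-s)}{L(1-s,\check\pi_x)}
=\varepsilon(s,\pi_x)\,\frac{Z(\Phi,c,s)}{L(s,\pi_x)} .
\]
Here $L$ and $\varepsilon$ are the products of the factors of the inducing
representations \cite[Theorems~3.3, 3.4]{GJ72}. We take the Fourier transform
for an additive character of conductor $\sO_x$.
\end{itemize}

Put $\sW=\Hom(\OO^n,\sO_N)$. Then
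$Y_N=\GL_n(k)\backslash(\GL_n(\A)\times\sW)/\GL_n(\OO)$. For a smooth
representation $\pi$ of $\GL_n(\A)$, let $V(\pi)$ be the space of tuples
$(f_w)_{w\in\sW}$ in $\pi$ with $\pi(\kappa)f_{w\kappa}=f_w$ for all
$\kappa\in\GL_n(\OO)$. Put
\begin{equation}\label{eq:Hx}
(H_x(T)f)_w=\int_{\Mat_n(\sO_x)\cap\GL_n(k_x)}
T^{\,v_x(\det h)}\,\pi(h)f_{wh}\,dh ,
\end{equation}
where $\GL_n(\sO_x)$ has volume $1$. When $\pi$ is the space of all smooth
functions on $\GL_n(k)\backslash\GL_n(\A)$, we recover $\C^{Y_N}$ with its
operators $H_x(T)$. The central elements $\varpi_x^{\pm1}$, where $\varpi_x$ is
a uniformizer at $x\notin N$, also act on $V(\pi)$. On $\C^{Y_N}$ they act by
permuting $Y_N$.

By restriction of functions to $\GL_n(\OO)$, the finite-dimensional space
$V(\pi(z))$ is independent of $z$, and the above operators are Laurent
polynomials in $z$. If this space is non-zero, then each $\pi_i$ has vectors
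fixed by the principal congruence subgroup of level $N$. By (H), up to twists
only finitely many families $(\pi_i)$ have this property. Index by $j$ those
for which the space, denoted $V_j$, is non-zero. Let $\sO$ be the ring of
integers of a finite extension of $\Q_\ell$ over which all their $\sigma_i$ are
defined, and choose stable lattices. Put
\[
R_j=\sO[z_1^{\pm1},\dots,z_m^{\pm1}],\quad
\tau_j=\bigoplus_i\sigma_i\otimes z_i^{\deg},\quad
\sE_j=\End(V_j)\otimes\C[z_1^{\pm1},\dots,z_m^{\pm1}].
\]
Thus $\tau_j$ is a representation of rank $n$, over $R_j$, of the Weil group of
$\PP\setminus N$. Its submodule $\tau_j^{I_x}$ is a free direct summand, since
$\sigma_i^{I_x}$ is saturated in $\sigma_i$. Let $R$, $\tau$, $\sE$ be the
products over $j$, so that $R$ is a central subring of $\sE$. Put
\[
P_x(T)=\det(1-TF_x\mid\tau^{I_x})\in R[T],\qquad
a_x(\tau_j)=n-\operatorname{rank}\tau_j^{I_x}+\Sw_x(\tau_j).
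\]
Finally, let $\sH\subset\sE$ be the $\Z_\ell$-algebra generated by the
coefficients of all the $H_x(T)$ and by the $\varpi_x^{\pm1}$, $x\notin N$.

\begin{lem}\label{lem:hecke}
\begin{itemize}
\item[1)] Every relation in $\sE$ between the generators of $\sH$ holds on
$\C^{Y_N}$. Consequently $\sH$ acts, by matrices over $\Z_\ell$ with finitely
many non-zero entries in each row, on $\Z_\ell^{Y_N}$ and on $K^{Y_N}$.
\item[2)] In $\sE_j[[T]]$, the series $P_x(T)H_x(T)$ is a polynomial of degree
at most $\nu_x-a_x(\tau_j)$.
\end{itemize}
\end{lem}

\begin{proof}
1) Let $h$ be a polynomial in the generators which vanishes in $\sE$, and let
$y\in Y_N$. The functional $f\mapsto(hf)(y)$ can be written as
$f\mapsto\sum_w\int\phi_wf_w$, for a finitely supported $\phi\in\C^{Y_N}$. This
expression makes sense for any tuple $(f_w)$ of smooth functions, and it does
not change when the tuple is averaged over $\GL_n(\OO)$. Since $h$ kills every
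$V(\pi(z))$, each $\phi_w$ is orthogonal to all Eisenstein series. So $\phi=0$
by (E).

2) It suffices to treat each value of $z$. Put $T=q_x^{-s-(n-1)/2}$. By (L),
$L(s,\pi_x)=P_x(T)^{-1}$, and $\varepsilon(s,\pi_x)$ is a non-zero constant
times $T^{a_x(\tau_j)}$. By \eqref{eq:Hx}, the matrix entries of $H_x(T)$ are
sums of integrals $Z(\Phi,c,s)$, where $\Phi$ is the characteristic function of
\[
\{h\in\Mat_n(\sO_x)\ :\ wh=w'\}
\]
for some $w,w'\in\sW$. So $P_xH_x$ is a polynomial by (GJ). Write the kernel of
$w$ on $\sO_x^n$ as $b\,\sO_x^n$, so that $v_x(\det b)\le\nu_x$. The function
$\Phi$ is invariant under translation by $b\Mat_n(\sO_x)$. Hence $\hat\Phi$ is
supported on $\Mat_n(\sO_x)b^{-1}$, where $v_x(\det)\ge-\nu_x$. The left side
of the equation in (GJ) therefore has degree at most $\nu_x$ in $T$, and the
bound follows.
\end{proof}

As $P_xH_x$ has constant term $1$, part 2) shows that $a_x(\tau_j)\le\nu_x$ for
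all $x$, and that $H_x=P_x^{-1}$ for $x\notin N$.

Put $U_0=U\setminus N$. Let $\TT\subset R$ be the $\Z_\ell$-algebra generated by
the coefficients of $P_x$ and by $\det\tau(F_x)^{-1}$, for $x\in U_0$. Since
$\det\tau(F_x)$ is a power of $q$ times the operator $\varpi_x$, we have
$\TT\subset\sH$. Fix one $x\in U_0$. The eigenvalues of $\tau_j(F_x)$ are
$\ell$-adic units times the $z_i^{\deg x}$. Therefore $R$ is finite over the
subalgebra generated by the coefficients of this one $P_x$ and by
$\det\tau(F_x)^{-1}$. In particular $\TT$ is a finitely generated
$\Z_\ell$-algebra, and $R$ is finite over $\TT$.

\subsection{Proof of Proposition~\ref{prop:van}}
The operator $\Av_d$ lives in characteristic $\ell$, while
Lemma~\ref{lem:hecke} is a statement in characteristic $0$. We do not attempt
to lift $\rho$. Instead we lift its cohomology on a finite covering, which is a
projective module.

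Let $\Lambda=W(K)$. It is a complete discrete valuation ring with uniformizer
$\ell$, flat over $\Z_\ell$. Tensor products of $\Z_\ell$-modules are taken
over $\Z_\ell$. Choose lifts $\tilde\alpha_{x,i}\in\Lambda$ of the
$\alpha_{x,i}$, and let $N'=U\setminus U_0$, a reduced divisor. Put
\begin{gather*}
L(T)=\prod_{x\in U_0}\prod_iP_x(\tilde\alpha_{x,i}T^{\deg x})^{-1},\\
P'(T)=\prod_{x\in N'}\prod_iP_x(\tilde\alpha_{x,i}T^{\deg x}),\qquad
H'(T)=\prod_{x\in N'}\prod_iH_x(\tilde\alpha_{x,i}T^{\deg x}).
\end{gather*}
Let $\sH_d\subset\sH$ be the finitely generated $\Z_\ell$-module spanned by the
products, of total degree at most $d$, of coefficients of the series
$H_x(T^{\deg x})$. Let $c\in\sH_d\otimes\Lambda$ be the coefficient of $T^d$ in
$L(T)H'(T)$. By \eqref{eq:Av}, $c$ acts on $K^{Y_N}$ as $\Av_d$. So we have to
show that $c\in\ell\sH\otimes\Lambda$.

\medskip\noindent
\emph{Step 1: a finite quotient.}
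The $\TT$-module $\mathcal N=R\sH_d/\ell\TT\sH_d$ is finitely generated. The
image of $\sH_d$ in it is finite and killed by $\ell$. Let $h\neq0$ lie in this
image, and let $\fm\subset\TT$ be a maximal ideal containing its annihilator.
Then $\ell\in\fm$, so $\fm$ has finite index, and by Krull's intersection
theorem $h\notin\fm^i\mathcal N$ for large $i$. The product of these finitely
many ideals $\fm^i$ generates an ideal $J\subset R$ of finite index such that
\[
\sH_d\cap(\ell\TT+J)\sH_d\subset\ell\TT\sH_d\subset\ell\sH .
\]
Since $\Lambda$ is flat, it is now enough to prove that
\begin{equation}\label{eq:goal}
c\in(\ell\TT+J)\sH_d\otimes\Lambda .
\end{equation}
Put $\bar R=R/J=\prod\bar R_j$, and let $\bar\TT\subset\bar R$ be the image of
$\TT$. The representation $\theta=\tau/J\tau$ has finite image $G$, which is a
quotient of $\pi_1(U_0)$. By Chebotarev's theorem,
\begin{equation}\label{eq:cheb}
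\tr(g\mid\theta)\in\bar\TT\quad\text{for all }g\in G .
\end{equation}

\medskip\noindent
\emph{Step 2: a projective module.}
Let $\sG$ be the sheaf on $U_0$ with stalk $\Z[G]$, on which $\pi_1(U_0)$ acts
by left translation and $G$ acts by right translation. Then
$(\sG\otimes\theta)^G=\theta$. Recall that an endomorphism of a finitely
generated projective module $M$ over a group ring of $G$ has a trace
$\Tr=\sum a_{[g]}[g]$, a linear combination of conjugacy classes. It commutes
with change of coefficients. We normalize it so that the ordinary trace on
$(M\otimes\theta)^G$ is $\sum a_{[g]}\tr(g\mid\theta)$.

The complexes $R\Gamma_c(\bar U_0,\rho/t^i\otimes\sG)$ are perfect over the
finite rings $(\F[t]/t^i)[G]$, are compatible with reduction, and satisfy the
trace formula for $\Tr$ \cite[Rapport, 4.9, 4.10]{SGA45}. Pass to the limit
over $i$, as is done there for $\Z_\ell$. This gives a bounded complex $C$ of
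finitely generated projective $\F[[t]][G]$-modules, with a Frobenius
endomorphism $F$, which computes $H_c^*(\bar U_0,\rho\otimes\sG)$.

Here $H^0_c=0$, because $U_0$ is affine. The group $H^2_c$ is a sum of copies
of the coinvariants of $\rho$ under an open subgroup of $\pi_1(\bar U)$, so it
is $t$-torsion \emph{by our hypothesis}. Hence $C\otimes_{\F[[t]]}K$ has a
single cohomology module $M$, in degree $1$. It has finite projective dimension
over the self-injective ring $K[G]$, so it is projective. The trace formula
reads
\begin{equation}\label{eq:trace}
-\Tr(F^m\mid M)=\sum_{x\in U_0,\ \deg x\mid m}\deg x\,
\Big(\sum_i\alpha_{x,i}^{m/\deg x}\Big)\,[F_x^{m/\deg x}],\qquad m\ge1 .
\end{equation}

Let $\iota:U_0\to U$ be the inclusion. The sheaf $\rho\otimes\iota_*\sG$ has no
sections with compact support on $\bar U$. So the boundary map embeds the sum
of its stalks at the points of $\bar N'$ into
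$H^1_c(\bar U_0,\rho\otimes\sG)$. This yields an $F$-stable submodule
\[
B=\bigoplus_{x\in N'}\big(K^n\otimes\Z[G]^{I_x}\big)^{\oplus\deg x}\subset M .
\]
The $\deg x$ summands belonging to $x$ are permuted cyclically by $F$, and
$F^{\deg x}$ acts on each of them as $\rho(F_x)\otimes F_x$.

\medskip\noindent
\emph{Step 3: lifting to $\Lambda$.}
For $x\in N'$, put $\rho(F_x)$ in triangular form over $K$ and lift it to a
triangular matrix with diagonal $(\tilde\alpha_{x,i})$. The formula for $B$,
with $\Lambda^n$ in place of $K^n$, then defines a lift $(\tilde B,\tilde F)$
of $(B,F)$. By lifting idempotents, $M$ lifts to a projective
$\Lambda[G]$-module $\tilde M$.

For every $\Lambda[G]$-lattice $\Xi$, the module $\Hom_\Lambda(\Xi,\tilde M)$
is projective, so its $H^1(G,-)$ vanishes. Therefore every $G$-map
$\Xi/\ell\Xi\to M$ lifts to $\Xi\to\tilde M$, and every $G$-map to $\tilde M$
from a saturated sublattice of $\Xi$ extends to $\Xi$. Lift $B\subset M$ to a
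map $\tilde B\to\tilde M$, necessarily a saturated embedding. Then extend
$\tilde F$ to an endomorphism of $\tilde M$. Its reduction differs from $F$ by
a map $M/B\to M$, and we correct it by a lift $\tilde M/\tilde B\to\tilde M$ of
this map. We have now lifted the whole triple $(B\subset M,F)$ to
$(\tilde B\subset\tilde M,\tilde F)$.

The module $M_\theta=(\tilde M\otimes\theta)^G$ is finitely generated and
projective over the Artinian ring $\bar R\otimes\Lambda$, and its formation
commutes with change of coefficients. Put
\[
\Delta(T)=\det(1-T\tilde F\mid M_\theta).
\]
The coefficient of $T^m$ in $T\frac{d}{dT}\log\Delta$ is obtained by evaluating
the character of $\theta$ on $-\Tr(\tilde F^m\mid\tilde M)$. The corresponding
coefficient for $L(T)\bmod J$ is obtained by evaluating it on the right side of
\eqref{eq:trace}, with $\tilde\alpha$ in place of $\alpha$. By \eqref{eq:trace}
and \eqref{eq:cheb}, the two coefficients lie in $\bar\TT\otimes\Lambda$ and
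are congruent modulo $\ell\bar\TT\otimes\Lambda$. Since $d<\ell$, Newton's
identities show that
\begin{equation}\label{eq:cong}
L(T)\equiv\Delta(T)\mod\ell\bar\TT\otimes\Lambda
\quad\text{in degrees}\le d .
\end{equation}

\medskip\noindent
\emph{Step 4: a factor of $\Delta$.}
We work over one factor $\bar R_j\otimes\Lambda$. Its residue fields correspond
to the homomorphisms $\bar R_j\to K$. Let $\theta_0$ be the representation of
$G$ over $K$ given by one of them; it is defined over a finite field. The rank
of $M_\theta$ at this point is $\dim(M\otimes_K\theta_0)^G$. This is minus the
Euler characteristic of $(C\otimes\theta_0)^G$, which can be computed modulo
$t$, so it equals $-\chi_c(\bar U_0,\rho/t\otimes\theta_0)$. Now $\rho$ is
tame, and Swan conductors do not change under reduction. By the
Grothendieck--Ogg--Shafarevich formula \cite{Ray65}, the rank is
\[
n\Big(n(e+\deg N'-2)+\sum_{x\in\PP}\Sw_x(\tau_j)\deg x\Big).
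\]

Since $(\Z[G]^{I_x}\otimes\theta)^G=\theta^{I_x}$, there is an
$\tilde F$-equivariant map
\[
B_\tau:=\bigoplus_{x\in N'}
\big(\Lambda^n\otimes\tau_j^{I_x}/J\tau_j^{I_x}\big)^{\oplus\deg x}
\longrightarrow(\tilde B\otimes\theta)^G\longrightarrow M_\theta .
\]
The module $B_\tau$ is free, and $\det(1-T\tilde F\mid B_\tau)=P'(T)$. Over each
residue field the map is injective, because $\tau_j^{I_x}$ is a direct summand
of $\tau_j$ and $(B\otimes_K\theta_0)^G\subset(M\otimes_K\theta_0)^G$. So the
map is injective with projective cokernel. Subtracting the rank of $B_\tau$
from that of $M_\theta$, we find that $\Delta=\Theta P'$ for a polynomial
$\Theta$ with
\begin{equation}\label{eq:deg}
\deg\Theta\le n\Big(n(e-2)+\sum_{x\in\PP}a_x(\tau_j)\deg x\Big).
\end{equation}

\medskip\noindent
\emph{Step 5: conclusion.}
Lift $\Theta$ to $(R\otimes\Lambda)[T]$, keeping the bound \eqref{eq:deg} in
each factor. By \eqref{eq:cong}, the coefficients of $L-\Theta P'$ in degrees
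$\le d$ lie in $(\ell\TT+J)\otimes\Lambda$. Those of $H'$ lie in
$\sH_d\otimes\Lambda$. So $c$ is congruent, modulo
$(\ell\TT+J)\sH_d\otimes\Lambda$, to the coefficient of $T^d$ in $\Theta P'H'$.

By Lemma~\ref{lem:hecke}~2), in the factor $j$ the series $P'H'$ is a
polynomial of degree at most
\[
n\sum_{x\in N'}\big(\nu_x-a_x(\tau_j)\big)\deg x\ \le\
n\sum_{x\in\PP}\big(\nu_x-a_x(\tau_j)\big)\deg x .
\]
When we add this to \eqref{eq:deg}, the conductors cancel, and
\[
\deg(\Theta P'H')\le n\big(n(e-2)+\deg N\big)<d .
\]
The coefficient of $T^d$ in $\Theta P'H'$ is thus zero. This proves
\eqref{eq:goal} and Proposition~\ref{prop:van}, and completes the proof of
Theorem~\ref{thm:key}. \qed

\section{Remarks}\label{sec:rmk}

\subsection{The role of the large prime}
The bound on $\ell$ in Theorem~\ref{thm:key} is used once, to pass from traces
to determinants in \eqref{eq:cong}. It costs nothing in Section~\ref{sec:top},
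because the degree $d$ is bounded in terms of $n$ and $e$, and these are fixed
over $\C$ before $\ell_0$ and $q$ are chosen. We make no claim about de Jong's
conjecture for small $\ell$. The prime $\ell$ in Theorems~\ref{thm:top}
and~\ref{thm:arithm} is not subject to any bound.

\subsection{The obstruction for finitely presented groups}
Local systems with quasi-unipotent monodromies at infinity are Zariski dense
among those with given rank and finite determinant \cite{EK23}. So if $\Gamma$
has an irreducible complex representation of rank $r$ and finite determinant
$\chi$, then Theorem~\ref{thm:top} applies for some choice of the $T_i$. This
gives the weak integrality property of \cite[Theorem~1.3]{dJE24}, which is
therefore also independent of the geometric Langlands program.

\end{document}
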